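\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\eps}{\varepsilon}
\newcommand{\idd}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inner}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Duals of the weak order for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam and Shimozono made the strong and weak orders of a Kac-Moody Weyl
group into dual graded graphs, using a positive central element. Such
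an element exists only in affine type. We allow arbitrary positive
weights on the simple reflections and arbitrary labels on the strong
order. In affine type we determine all positive solutions, and find a
new family in type $A$. We construct positive solutions for every
Cartan matrix without zero entries of size at least five, a bound which
is sharp, and integer ones from size six on. We show that there are
none for a non-affine simply-laced diagram without triangles, or for a
hyperbolic diagram with at least six nodes. We also extend the
Lam-Shimozono identity to $K$-theory.
\end{abstract}
\maketitle

\section{Introduction}
The identity $n!=\sum_\la f_\la^2$, and the Robinson-Schensted
bijection that proves it, both come from the relation $DU-UD=\Id$ on
Young's lattice. Stanley \cite{Sta} and Fomin \cite{F1,F2} showed that
the same relation on other graded graphs yields an identity and an
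insertion algorithm of the same kind.

Lam and Shimozono \cite{LS} found such a relation on the Weyl group $W$
of a Kac-Moody algebra, extending the affine type $A$ case of
\cite{LLMS}. Their operator $U$ goes up in the strong order, and is
labeled by the Chevalley coefficients of a weight $\La$. Their operator
$D$ goes down in the left weak order, and the edge $v\prec s_iv$ has a
label $k_i\ge0$. The main theorem of \cite{LS} states that
$DU-UD=\inner{K}{\La}\,\Id$ if $K=\sum_ik_i\al_i^\vee$ is central. This
hypothesis is restrictive. For an indecomposable Cartan matrix it
forces $K=0$ unless the matrix is of affine type.

In this article we drop both the hypothesis on $K$ and the prescribed
form of the strong labels. Given any positive numbers $k_i$, we ask for
the labelings of the strong order which make $DU-UD$ a scalar.

In affine type the answer is complete. If the strong labels are
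positive then, after an elementary rescaling, $K$ must be central
(Theorem \ref{T:sparse}). For central $K$ the Chevalley labelings are
the only solutions, except in type $A_{n-1}^{(1)}$ with $n\ge3$, where
there is exactly one more parameter (Theorems \ref{T:typeA} and
\ref{T:affine}). It gives new dual graded graphs on affine permutations
and on cores.

In indefinite type there are solutions which need no central element
(Theorem \ref{T:dense}). If the Cartan matrix has no zero entry and has
size at least six, then the \emph{unlabeled} weak order is dual to a
labeling of the strong order by positive integers. With rational labels
this holds in size five, and it can fail in size four. For a suitable
choice of the $k_i$, it is enough that seven rows of the matrix have no
zero entry.

One would like every infinite Weyl group to carry such a structure, but
this is false. For a simply-laced diagram without triangles, and for
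many diagrams with double bonds, a positive solution exists only in
affine type (Theorem \ref{T:sparse}). In particular $E_{10}$ has none.

The closest earlier work on other labelings is that of Gaetz and Gao
\cite{GG1,GG2}. They obtain an $\mathfrak{sl}_2$-action on the finite
symmetric group from the weak labels $k_i=i$ and certain ``code
weights'' on the strong order. Our extra parameter in type $A$ is an
affine form of those weights. Other extensions of \cite{LS} change the
commutation relation, as in the quantized graphs of \cite{Lam} and the
filtered graphs of \cite{PP,J}. In Section \ref{S:K} we prove a
filtered duality of the kind conjectured in \cite{J}.

Two questions are left open. We do not determine all the Cartan
matrices that admit a positive solution. We also do not treat weak
labels which vary among the edges belonging to one simple reflection,
except when the strong labels are invariant (Corollary \ref{C:inv}).

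\section{Dual labelings and flows}

\subsection{The labeled weak and strong orders}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan
matrix of size $N$. The simple roots $\al_i$ are linearly independent,
as are the simple coroots $\al_i^\vee$, and
$a_{ij}=\inner{\al_i^\vee}{\al_j}$. We write $i\sim j$, and call
$\{i,j\}$ a \emph{bond}, if $a_{ij}<0$. The bond is \emph{single} if
$a_{ij}a_{ji}=1$ and \emph{double} if $a_{ij}a_{ji}=2$.

We use standard facts on the Weyl group $W$ from \cite{BB}. Strong
(Bruhat) covers are written $v\lessdot w$. An \emph{edge of color $i$}
is a cover $v\prec s_iv$ in the left weak order, and $\Des(w)$ is the
left descent set. If $J\subset\Des(w)$, then $W_J$ is finite and $w$ is
the unique longest element of $W_Jw$.

A \emph{labeling} is a real function $m$ on the strong covers. It is
\emph{positive} if all its values are. For $k\in\R_{>0}^I$ put
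\[
U_m(v)=\sum_{v\lessdot w}m(v,w)\,w,\qquad
D_k(w)=\sum_{i\in\Des(w)}k_i\,s_iw.
\]
We say that $m$ is \emph{dual to $k$}, with coefficient $r\in\R$, if
\[
D_kU_m-U_mD_k=r\,\Id.
\]
If $m$ is positive then $r=\sum_ik_i\,m(\idd,s_i)>0$. When $k$ and $m$
take positive integer values we have a pair of dual graded graphs in
the sense of \cite{F1}, and hence a Schensted bijection \cite{F2}. For
any real labels, duality gives
\begin{equation}\label{E:enum}
r^q\,q!=\sum_{\ell(w)=q}f^w_{\rm weak}\,f^w_{\rm strong},
\end{equation}
where the two factors are the weighted counts of saturated chains from
$\idd$ to $w$.

Call $k$ \emph{central} if $K=\sum_ik_i\al_i^\vee$ is central, that is,
if $\sum_ik_ia_{ij}=0$ for all $j$. A central $k$ exists if and only if
$A$ is affine \cite[Theorem 4.3]{Kac}. The \emph{Chevalley labeling} of
a real weight $\La$ is $m_\La(v,vs_\al)=\inner{\al^\vee}{\La}$, for
$\al>0$.

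\begin{thm}[\cite{LS}]\label{T:LS}
If $k$ is central, then $m_\La$ is dual to $k$ with coefficient
$\inner{K}{\La}$.
\end{thm}

\subsection{Invariant labelings}
Suppose that $x\lessdot y$ and $i\notin\Des(x)\cup\Des(y)$, so that
$s_ix\lessdot s_iy$. A labeling is \emph{invariant} if
$m(s_ix,s_iy)=m(x,y)$ for all such triples $(x,y,i)$.

\begin{lem}\label{L:off}
Let $\nu$ be any function on the edges, and let $D$ be the
corresponding down operator. Then $DU_m-U_mD$ is diagonal if and only
if, for all triples as above,
\begin{equation}\label{E:off}
m(s_ix,s_iy)\,\nu(y,s_iy)=\nu(x,s_ix)\,m(x,y).
\end{equation}
\end{lem}
\begin{proof}
Let $u\ne v$ have the same length. By the lifting property,
$v\lessdot s_iu\succ u$ if and only if $v\succ s_iv\lessdot u$. So the
coefficient of $u$ in $(DU_m-U_mD)v$ is a sum over these $i$. The
summand is the difference of the two sides of \eqref{E:off} for
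$(x,y)=(s_iv,u)$, and every triple occurs for some $u,v$.

It remains to show that there is at most one summand. The argument is
that of \cite{Dy}. If $i\ne j$ both occur, then $u=ts_iv=t's_jv$ for
reflections $t,t'$, so $t't=s_js_i$. The image of $s_js_i-1$ is the
plane spanned by $\al_i$ and $\al_j$, and the image of $t't-1$ lies in
the span of the roots of $t$ and $t'$. Hence these roots lie in that
plane, and $t\in W_{\{i,j\}}$. Thus $u\in W_{\{i,j\}}v$. But $v$ is the
unique longest element of this coset, a contradiction.
\end{proof}

\begin{cor}\label{C:inv}
A labeling dual to some $k$ is invariant. Conversely, suppose that $m$
is invariant and nowhere zero, and that $DU_m-U_mD$ is diagonal. Then
$\nu$ depends only on the color of an edge.
\end{cor}
\begin{proof}
The first claim is immediate. For the second, let $i\notin\Des(y)$ and
$y\ne\idd$, and obtain $x$ by deleting the last letter of a reduced
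word of $y$. Then \eqref{E:off} gives $\nu(y,s_iy)=\nu(x,s_ix)$.
\end{proof}

\subsection{Flows}
If $s_is_j$ has finite order $p\ge2$, a coset $W_{\{i,j\}}v$ is called
a \emph{polygon}. Its edges form two \emph{sides}, which are chains of
length $p$ from its bottom to its top. Given a function on edges, let
$x_1,\dots,x_p$ and $y_1,\dots,y_p$ be its values on the two sides,
read upwards. The \emph{polygon rule} is the condition that
\[
x_p=y_1\quad\text{and}\quad y_p=x_1\quad\text{in every polygon.}
\]
Put $f_i(v)=m(v,s_iv)$ if $v\prec s_iv$, and $f_i(v)=-m(s_iv,v)$
otherwise.

\begin{prop}\label{P:flow}
Restriction to edges is a bijection from invariant labelings to
functions satisfying the polygon rule, and it preserves the set of
values. An invariant labeling is dual to $k$ with coefficient $r$ if
and only if
\begin{equation}\label{E:flow}
\sum_{i\in I}k_if_i(v)=r\qquad\text{for all $v\in W$.}
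\end{equation}
\end{prop}
\begin{proof}
Multiplying a bottom edge of a polygon by $p-1$ alternating generators
carries it to the opposite top edge. So invariance implies the polygon
rule.

Let $v\lessdot w$, and view a reduced word of $w$ as a chain of edges
from $\idd$ to $w$. Exactly one letter can be deleted to give $v$. For
an invariant labeling, $m(v,w)$ is the value on the edge of that
letter. Conversely, take this as the definition of $m(v,w)$. A braid
move exchanges the two sides of a polygon. If the deleted letter is
outside the braid, its edge does not change. If it is inside, it is at
one end of the braid, because the shortened word is reduced, and it
moves to the other end. So the polygon rule makes $m$ well defined. It
is clearly invariant and extends the given function.

Finally, the left side of \eqref{E:flow} is the coefficient of $v$ in
$(D_kU_m-U_mD_k)v$.
\end{proof}

\begin{remark}\label{R:scale}
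Let $d\in\R_{>0}^I$ satisfy $d_i=d_j$ for every single bond $\{i,j\}$.
Then $s_i\mapsto d_i$ extends to a class function $d$ on reflections.
Replacing $k_i$ by $d_ik_i$ and $m(v,vt)$ by $m(v,vt)/d(t)$ preserves
invariance and \eqref{E:flow}. We call this \emph{rescaling}.
\end{remark}

\subsection{Local relations}
Let $m$ be dual to $k$. For a function $\phi$ on $W$ put
$\Delta_j\phi(v)=\phi(s_jv)-\phi(v)$. Then $\Delta_jf_j=-2f_j$, and
$\Delta_jf_i=0$ if $a_{ij}=0$. Suppose that the $a$-th edge of a side
of an $\{i,j\}$-polygon has color $j$ and lower end $v$. With
$x_0=-x_p$ and $x_{p+1}=-x_1$, we have
\begin{equation}\label{E:side}
f_j(v)=x_a,\qquad \Delta_jf_i(v)=x_{a-1}+x_{a+1}.
\end{equation}
At the upper end of the edge both quantities change sign.

For a single bond, define the \emph{defect}
$\eps_{ij}(v)=x_2-x_1-x_3$, using the side of the hexagon
$W_{\{i,j\}}v$ whose middle edge has color $i$. For $v\prec s_jv$,
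equation \eqref{E:side} becomes
\begin{equation}\label{E:defect}
\Delta_jf_i(v)-f_j(v)=
\begin{cases}
\eps_{ij}(v)&\text{on a bottom or top edge,}\\
-\eps_{ji}(v)&\text{on a middle edge.}
\end{cases}
\end{equation}

\begin{lem}
For every $j\in I$,
\begin{equation}\label{E:node}
\sum_{i\sim j}k_i\,\Delta_jf_i=2k_jf_j.
\end{equation}
If $a_{jl}=0$ and $i$ is the only common neighbor of $j$ and $l$, then
\begin{equation}\label{E:square}
\Delta_j\Delta_lf_i=0.
\end{equation}
If the single bond $\{i,j\}$ lies in no triangle of the diagram, then
\begin{equation}\label{E:hex}
k_i\eps_{ij}+k_j\eps_{ji}=0.
\end{equation}
\end{lem}
\begin{proof}
Apply $\Delta_j$ to \eqref{E:flow} to get \eqref{E:node}, and then
$\Delta_l$ to get \eqref{E:square}. For \eqref{E:hex}, take the
alternating sum of \eqref{E:flow} over a hexagon. The constant $r$
contributes zero. So does $f_t$ for $t\ne i,j$, since it is invariant
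under $s_i$ or $s_j$. The functions $f_i$ and $f_j$ contribute
$-2\eps_{ij}$ and $-2\eps_{ji}$.
\end{proof}

\begin{lem}\label{L:half}
Suppose that $\Delta_jf_i=cf_j$. If $\{i,j\}$ is a single bond and
$c=1$, then $\Delta_if_j=f_i$. If it is a double bond and $c\ne0$, then
$\Delta_if_j=(2/c)f_i$.
\end{lem}
\begin{proof}
In the first case both defects vanish, by \eqref{E:defect}. In the
second, let $x$ be the side that starts with color $j$. By
\eqref{E:side} the hypothesis reads
\[
x_2-x_4=cx_1,\quad x_2+x_4=cx_3,\quad y_3+y_1=cy_2,\quad y_3-y_1=cy_4.
\]
The sum and difference of the first two equations, and of the last two,
are the required identities on the four edges of color $i$.
\end{proof}

\section{The affine case}

\subsection{A new labeling in type $A$}
Let $A$ have type $A_{n-1}^{(1)}$ with $n\ge3$. Then $I=\Z/n\Z$, and
$k=(1,\dots,1)$ is central. Regard $W$ as a group of bijections of $\Z$
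with $v(a+n)=v(a)+n$. For $a<b$ with $a\not\equiv b$, the reflection
$t_{ab}$ has root $\al_a+\dots+\al_{b-1}$. One has $v\lessdot vt_{ab}$
if and only if $v(a)<v(b)$ and no $q$ with $a<q<b$ satisfies
$v(a)<v(q)<v(b)$ \cite{LLMS}. Define
\[
\gamma(v,vt_{ab})=\sum_{a<q<b}\operatorname{sgn}\bigl(v(a)-v(q)\bigr).
\]
This is not a Chevalley labeling, since $\gamma(\idd,s_i)=0$ for all
$i$, while $\gamma(s_i,s_{i+1}s_i)=1$.

\begin{thm}\label{T:typeA}
Let $c\in\R$, let $\La$ be a real weight, and put
$\la_i=\inner{\al_i^\vee}{\La}$. Then $m_\La+c\gamma$ is dual to
$(1,\dots,1)$, with coefficient $r=\sum_i\la_i$. It is positive if and
only if
\begin{equation}\label{E:cone}
\la_a+\dots+\la_{a+h-1}>(h-1)|c|
\qquad\text{for all $a$ and all $1\le h\le n-1$.}
\end{equation}
\end{thm}
\begin{proof}
We first show that $\gamma$ is invariant. Suppose that
$v\lessdot vt_{ab}$ and $s_iv\lessdot s_ivt_{ab}$, and let $a<q<b$. If
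$s_i$ changes the order of $v(a)$ and $v(q)$, then these are
consecutive integers which it exchanges. So one of $u=v$ and $u=s_iv$
has $u(q)=u(a)+1<u(b)$. This contradicts the criterion for covers.

Next let
\[
\psi(i)=\#\{j\in\Z\mid (j-i)(v^{-1}(j)-v^{-1}(i))<0\}.
\]
An integer $j\ne i,i+1$ contributes to $\psi(i)-\psi(i+1)$ only if
$v^{-1}(j)$ lies between $v^{-1}(i)$ and $v^{-1}(i+1)$. If
$v\prec s_iv$, it then contributes $1$ for $j<i$ and $-1$ for $j>i+1$.
If $s_iv\prec v$ the signs are reversed. The pair $\{i,i+1\}$ counts
equally in both terms. Hence, for the labeling $\gamma$,
\[
f_i(v)=\psi(i)-\psi(i+1).
\]
Since $\psi$ has period $n$, these numbers sum to zero. Duality now
follows from Proposition \ref{P:flow} and Theorem \ref{T:LS}.

For positivity write $b-a=gn+h$ with $1\le h\le n-1$. In the sum
defining $\gamma$, the $g$ terms with $q\equiv a$ equal $-1$ and the
$g$ terms with $q\equiv b$ equal $1$. So $|\gamma|\le g(n-2)+h-1$, and
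the label is at least
\[
g\bigl(r-(n-2)|c|\bigr)+\bigl(\la_a+\dots+\la_{a+h-1}-(h-1)|c|\bigr).
\]
This is positive under \eqref{E:cone}. Conversely, let $b=a+h$, and let
$v$ permute $\{a,\dots,b\}$ so that $v(a)<v(b)$ are the two largest or
the two smallest values. Then $\gamma=\pm(h-1)$, so \eqref{E:cone} is
necessary.
\end{proof}

\begin{ex}
If $c=1$ and all $\la_i=1$, the label is
\[
1+2\,\#\{q\mid a<q<b,\ v(q)<v(a)\}.
\]
On a finite symmetric group these are the weights of \cite{GG1}, up to
conventions. For $n=3$, the vector $(f_0,f_1,f_2)$ equals $(1,1,1)$,
$(1,-1,3)$ and $(5,1,-3)$ at $\idd$, $s_1$ and $s_2s_1$.
\end{ex}

\begin{remark}
Take $\la_0=r$ and $\la_i=0$ for $i\ne0$. Let
$W^0=\{w\mid w(1)<\dots<w(n)\}$, a set in bijection with $n$-cores. A
cover leaving $W^0$ has the form $v\lessdot vs_i$ with $i\ne0$, and so
has label zero. Thus the duality restricts to $W^0$, as in \cite{LS}.
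For a cover inside $W^0$, the residues $a,\dots,a+h-1$ include $0$. So
its label is positive if $r>(n-2)|c|$.
\end{remark}

\subsection{Classification}
No assumption on signs is needed in the next result.

\begin{thm}\label{T:affine}
Let $A$ be affine, twisted or untwisted, and let $k$ be central. In
type $A_{n-1}^{(1)}$ with $n\ge3$, the labelings dual to $k$ are
exactly the $m_\La+c\gamma$. In every other type they are exactly the
$m_\La$.
\end{thm}
\begin{proof}
Let $m$ be dual to $k$, and consider the equations
\begin{equation}\label{E:lin}
\Delta_jf_i=-a_{ij}f_j\qquad(i\sim j).
\end{equation}
If they all hold, choose $\La$ with
$\inner{\al_i^\vee}{\La}=f_i(\idd)$. Induction on length gives
$f_i(v)=\inner{\al_i^\vee}{v\La}$, and so $m=m_\La$ by Proposition
\ref{P:flow}.

Suppose that the diagram is a tree. At most one bond is neither single
nor double. Remove leaves one at a time, keeping that bond, if there is
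one, until last. Suppose that \eqref{E:lin} holds in both directions
for the bonds already removed, and let $j$ be a leaf of the remaining
tree, attached to $i$. Since $k$ is central, \eqref{E:node} gives
$\Delta_jf_i=-a_{ij}f_j$. Lemma \ref{L:half} gives the other direction.
Both ends of the last bond are leaves, so there the lemma is not
needed.

Otherwise the diagram is a cycle of length $n\ge3$, and we may assume
$k=(1,\dots,1)$. Attach to an edge $v\prec s_jv$ the number
\[
E=\Delta_jf_{j+1}(v)-f_j(v)=f_j(v)-\Delta_jf_{j-1}(v),
\]
where the equality is \eqref{E:node}. By \eqref{E:defect}, $E$ equals
$\eps_{j+1,j}$ along one side of a $\{j,j+1\}$-hexagon, and
$-\eps_{j,j+1}$ along the other. We claim that $E$ is constant.

If $n\ge4$, the two sides agree by \eqref{E:hex}. So all the edges at a
vertex have the same $E$. If $n=3$, each vertex $v\ne\idd$ has both
incoming and outgoing edges, and each incoming edge shares a side of a
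hexagon with each outgoing edge. So again all the edges at $v$ have the
same $E$. The Cayley graph is the hexagonal lattice, which stays
connected when $\idd$ is removed. This proves the claim.

For $\gamma$ the constant is $1$. Hence $m-E\gamma$ satisfies
\eqref{E:lin}.
\end{proof}

\section{Diagrams without triangles}

\subsection{Necessity of the central element}
Call $A$ \emph{sparse} if its diagram has only single and double bonds,
no triangle, no double bond on a cycle of length four, and no cycle
made entirely of double bonds. Every simply-laced diagram without
triangles is sparse, and so is every tree with single and double bonds.

\begin{thm}\label{T:sparse}
Let $A$ be sparse or affine, and let $k\in\R_{>0}^I$. There is a
positive labeling dual to $k$ if and only if $A$ is affine and some
rescaling of $k$ is central.
\end{thm}

When the condition holds, Theorem \ref{T:affine} lists the solutions.

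\begin{cor}
If $A$ is hyperbolic and $N\ge6$, no positive labeling is dual to any
$k$.
\end{cor}
\begin{proof}
If $A$ is not sparse, it has a connected subdiagram on at most four
nodes which is not of finite type. Adding a neighboring node gives a
proper connected subdiagram which is neither finite nor affine. So $A$
is not hyperbolic.
\end{proof}

\subsection{Cosets of rank three}
In the next two lemmas $m$ is dual to $k$, and $j\sim i\sim l$ with
$a_{jl}=0$.

\begin{lem}\label{L:A3}
Suppose that both bonds are single, and evaluate all defects at $\idd$.
\begin{enumerate}
\item If neither bond lies in a triangle and $\eps_{ij}\ne0$, then
$k_i^2=k_jk_l$.
\item If \eqref{E:square} holds, then
$\eps_{ij}=-\eps_{ji}=-\eps_{il}=\eps_{li}$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $W_{\{j,i,l\}}$ with the rearrangements of $1234$, where
$s_j,s_i,s_l$ exchange the positions $12$, $23$, $34$. By the polygon
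rule, the label of an edge exchanging the values $a<b$ depends only on
$a$, $b$, and the side ($L$ or $R$) on which each intermediate value
lies. With the evident notation,
\begin{align*}
\eps_{ij}&=x_{13}^L-x_{12}-x_{23},&
\eps_{ji}&=x_{13}^R-x_{12}-x_{23},\\
\eps_{li}&=x_{24}^L-x_{23}-x_{34},&
\eps_{il}&=x_{24}^R-x_{23}-x_{34}.
\end{align*}
The $\{i,l\}$-hexagon through $4123$ has the same labels as the
$\{j,i\}$-hexagon through $1234$. For these two hexagons, \eqref{E:hex}
reads $k_l\eps_{ij}+k_i\eps_{ji}=0$ and $k_i\eps_{ij}+k_j\eps_{ji}=0$.
This proves (1).

Let $y$ be the label of $2143\prec2413$. At $1234$, $2413$, $1423$ and
$2314$, equation \eqref{E:square} gives
\begin{gather*}
y=x_{13}^L+x_{24}^R-x_{23},\qquad y=x_{12}+x_{23}+x_{34},\\
x_{13}^R-x_{12}=x_{24}^R-x_{34},\qquad
x_{13}^L-x_{12}=x_{24}^L-x_{34}.
\end{gather*}
These imply (2).
\end{proof}

\begin{lem}\label{L:B3}
If $\{i,j\}$ is single, $\{i,l\}$ is double, and \eqref{E:square}
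holds, then $\eps_{ij}=0$ on all of $W$.
\end{lem}
\begin{proof}
Identify a coset of $W_{\{j,i,l\}}$ with the signed rearrangements
$(a,b,c)$ of its bottom element $(3,2,1)$. Here $s_j$ exchanges $a$ and
$b$, $s_i$ exchanges $b$ and $c$, and $s_l$ negates $c$. Write
$f_i=\phi_a(b,c)$, which is antisymmetric in $b,c$. The polygon rule
for an octagon gives $\phi_a(b,c)=\phi_a(-c,-b)$ when $bc>0$. The rule
for a hexagon, a square and another hexagon gives
\begin{equation}\label{E:sign}
\phi_a(b,c)=\phi_{-a}(b,c)
\quad\text{if neither $a$ nor $-a$ lies between $b$ and $c$.}
\end{equation}

Put $G(a,b)=\phi_a(b,-c)-\phi_a(b,c)$, where $c>0$ is the remaining
value. Equation \eqref{E:square} says that $G$ is symmetric. Fix $a$,
let $x>y>0$ be the other two absolute values, and put $P=\phi_a(x,-y)$,
$Q=\phi_a(y,-x)$ and $R=\phi_a(x,y)$. Then
\begin{align*}
G(a,x)&=P-R,& G(a,-x)&=Q-R,\\
G(a,y)&=Q+R,& G(a,-y)&=P+R.
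\end{align*}
In particular $G(a,x)=G(a,-x)$ if and only if $G(a,y)=G(a,-y)$.

By \eqref{E:sign} and symmetry, $G(a,3)=G(a,-3)$ for $|a|\le2$. The
last observation then shows that the four numbers $G(\pm1,\pm2)$ have a
common value $2\la_3$. For $a=\pm1$, the number $2R=G(a,2)-G(a,-3)$
does not depend on $a$, by \eqref{E:sign}. So the numbers
$G(\pm1,\pm3)$ have a common value $2\la_2$. The observation for
$a=\pm3$ now shows that the numbers $G(\pm2,\pm3)$ have a common value
$2\la_1$.

Solving for $P,Q,R$ gives $\phi_a(b,c)=\la_b-\la_c$, where
$\la_{-b}=-\la_b$. By the polygon rule, $\eps_{ij}$ is the label of the
middle edge of color $i$ minus the labels of the other two edges of
that color. Hence it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{T:sparse}}
Sufficiency follows from Theorem \ref{T:LS}, with $\La$ regular
dominant, and Remark \ref{R:scale}. Conversely, let $m$ be positive and
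dual to $k$. Then $W$ is infinite, since otherwise the sum of
\eqref{E:flow} over $W$ would give $r=0$. In Steps 1--3 we assume that
$A$ is sparse.

\emph{Step 1: double bonds.} If a single bond $\{i,j\}$ meets a double
bond, then \eqref{E:square} holds for the path that they form. By Lemma
\ref{L:B3} and \eqref{E:hex}, both of its defects vanish identically.
So $\Delta_jf_i=f_j$ and $\Delta_if_j=f_i$.

The double bonds form a forest. We show, by removing its leaves one at
a time, that each double bond satisfies $\Delta_jf_i=c_{ij}f_j$ and
$\Delta_if_j=c_{ji}f_i$, where $c_{ij}>0$ and $c_{ij}c_{ji}=2$. Let $j$
be a leaf of the remaining forest, attached to $i$. All the other terms
of \eqref{E:node} are multiples of $f_j$, so $\Delta_jf_i=cf_j$ for a
constant $c$. Equation \eqref{E:side} on the second edge of a side
shows that $c>0$, and Lemma \ref{L:half} applies.

\emph{Step 2: a linear dependence.} Put $c_{ij}=1$ for single bonds,
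and let $\kappa_j=2k_j-\sum_{i\sim j}c_{ij}k_i$. We claim that all the
$\kappa_j$ vanish. From now on evaluate defects at $\idd$. By
\eqref{E:node} and \eqref{E:defect},
\begin{equation}\label{E:kappa}
\kappa_jf_j(\idd)=\sum_{\{i,j\}\text{ single}}k_i\eps_{ij}.
\end{equation}
Summing over $j$ and using \eqref{E:hex} gives
$\sum_j\kappa_jf_j(\idd)=0$. So it suffices to show that no $\kappa_j$
is positive.

Suppose that $\kappa_j>0$. Then $\eps:=\eps_{ij}>0$ for some $i$, and
by Step 1 all the bonds at $j$ are single. If $j$ has a second neighbor
$l$, then Lemma \ref{L:A3}(1), centered at $j$, gives $k_j^2=k_ik_l$.
Hence $k_i+k_l\ge2k_j$, which contradicts $\kappa_j>0$. So $j$ is a
leaf.

Follow the path $j_1=j$, $j_2=i$, $j_3,\dots$ as far as the first node
$j_q$, with $q\ge2$, whose degree $g$ is not two. Suppose that
$\{j_{a-1},j_a\}$ is single and $\eps_{j_aj_{a-1}}=\eps$, as is the
case for $a=2$. By Step 1 all the bonds at $j_a$ are single. The bond
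$\{j_{a-1},j_a\}$ lies on no cycle, so Lemma \ref{L:A3}(2) applies to
every other neighbor $t$ of $j_a$. With \eqref{E:hex} it gives
\[
\eps_{j_{a-1}j_a}=-\eps,\qquad \eps_{tj_a}=\eps,\qquad
k_{j_{a-1}}=k_{j_a}=k_t.
\]
By induction this holds up to $a=q$. If $g=1$, the diagram has type
$A_q$ and $W$ is finite. If $g\ge3$, equation \eqref{E:kappa} at $j_q$
becomes $(2-g)f_{j_q}(\idd)=(g-2)\eps$, and its two sides have opposite
signs. This proves the claim.

\emph{Step 3: the diagram.} We now have
$\sum_{i\sim j}c_{ij}k_i/k_j=2$ for all $j$. If the diagram contains a
cycle, sum this equation over the nodes of the cycle. Each bond of the
cycle contributes at least $2\sqrt{c_{ij}c_{ji}}\ge2$. So these bonds
are single, there are no other bonds, and $k$ is constant. Thus $A$ has
type $A_{n-1}^{(1)}$ and $k$ is central.

If the diagram is a tree, choose $d_i>0$ with $c_{ij}=-a_{ij}d_i/d_j$.
Then $(d_ik_i)$ is a central rescaling of $k$, and so $A$ is affine.

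\emph{Step 4: affine types which are not sparse.} If $N=2$ there is no
single bond, and every $k$ has a central rescaling.

In types $G_2^{(1)}$ and $D_4^{(3)}$ the diagram is $j\sim i\sim l$
with $\{i,j\}$ single. We must show that $c=2k_j/k_i$ equals $1$. By
\eqref{E:node}, $\Delta_jf_i=cf_j$. So in every hexagon
$(c-1)x_1=\eps_{ij}=(c-1)x_3$. If $c\ne1$, then $f_i=f_j$ at the bottom
of every hexagon, and in particular at $\idd$ and $s_l$. Hence
$\Delta_lf_i(\idd)=\Delta_lf_j(\idd)=0$. This contradicts
\eqref{E:node} at the leaf $l$.

In type $A_2^{(1)}$, identify $v$ with the image under $v^{-1}$ of the
fundamental alcove, in the plane with walls $x,y,x+y\in\Z$. Edges
correspond to unit segments of walls. At a lattice point $(a,b)$ with
$a,b\ge1$, the bottom alcove is bounded by $x=a$ and $y=b$. By the
polygon rule, the part of the line $x=a$ in the positive quadrant has a
constant label $X_a$. Likewise $y=b$ has a constant label $Y_b$.

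The square $[a,a+1]\times[b,b+1]$ has color $i\equiv a-b+1\pmod 3$ on
its left and top sides, and color $i+1$ on the other two. Adding
\eqref{E:flow} for its two alcoves gives
\[
k_{i+1}(X_{a+1}-Y_b)+k_i(Y_{b+1}-X_a)=2r\qquad(a,b\ge1).
\]
Put $X'_a=X_{a+3}-X_a$. Varying $b$, we get $k_{i+1}X'_{a+1}=k_iX'_a$
for all three values of $i$. If $k$ is not constant, the ratios
$k_{i+1}/k_i$ are not all equal, so $X'=0$. Thus $X$ has period three,
and similarly so does $Y$. Summing the displayed equation over
$1\le a,b\le3$ now gives $r=0$, a contradiction. \qed

\section{Dual graded graphs in indefinite type}

\begin{thm}\label{T:dense}\
\begin{enumerate}
\item If $A$ has no zero entry and $N\ge6$, there is a labeling by
positive integers which is dual to $(1,\dots,1)$.
\item If $A$ has no zero entry and $N=5$, there is a labeling by
positive rationals which is dual to $(1,\dots,1)$.
\item If at least seven rows of $A$ have no zero entry, there is a
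labeling by positive integers which is dual to some $k\in\Z_{>0}^I$.
\end{enumerate}
\end{thm}

In (1) and (2), the number $f^w_{\rm weak}$ in \eqref{E:enum} counts
the reduced words of $w$. By (3), every Dynkin diagram is a subdiagram
of one that carries dual graded graphs. So such diagrams cannot be
characterized by forbidden subdiagrams.

\subsection{Primitive edges}
Call an edge \emph{primitive} if its upper end has exactly one descent.
The next lemma is a form of the correspondence between shards and
join-irreducible elements \cite{R,RS}. We include a proof.

\begin{lem}\label{L:prim}
Every function on primitive edges extends to a function satisfying the
polygon rule. Each other edge receives the value of a primitive edge
with a shorter upper end.
\end{lem}
\begin{proof}
A non-primitive edge is a top edge of some polygon, and may be
\emph{lowered} to the opposite bottom edge. We show, by induction on
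length, that all sequences of lowerings end at the same primitive edge.

Suppose that $s_iw\prec w$ is lowered using two different further
descents $j$ and $l$. Put $J=\{i,j,l\}$, and write $w=w_Jz$, where
$w_J$ is the longest element of $W_J$. The edge has the form
$usz\prec uz$, with $u=w_J$ and with the simple reflection
$s=w_Js_iw_J$. Lowering inside $W_Jz$ preserves this form and $s$. If
$u\ne s$, a left descent of $us$ is a second left descent of $u$, so we
may lower again. Thus both choices lead on to $z\prec sz$, and the
inductive hypothesis applies.
\end{proof}

We may therefore treat the elements $v$ in order of length. When $v$ is
reached, all the edges at $v$ have labels, except for the primitive
edges leaving $v$. We must label those so that \eqref{E:flow} holds at
$v$. Proposition \ref{P:flow} then gives a dual labeling.

Let $C$ be a set of nodes, each adjacent to all other nodes. Put
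$d(v)=|\Des(v)\cap C|$, and let $o(v)$ be the number of non-primitive
edges leaving $v$ with color in $C$. Three pairwise adjacent nodes
generate an infinite group. So $d(v)\le2$, and if $d(v)=2$ then $v$ has
no further descent. In that case we call $v$ a \emph{peak}.

If $i\ne j$ are descents of $w$, then $w$ is the top of a polygon.
Therefore
\begin{equation}\label{E:inherit}
j\in\Des(s_iw),\qquad\text{and}\qquad
i\in\Des(s_js_iw)\ \text{ if $i\sim j$.}
\end{equation}

\begin{lem}\label{L:peak}
No edge joins two peaks. Moreover $o(v)\le2$ for all $v$, and $o(v)=0$
if $v$ is a peak.
\end{lem}
\begin{proof}
Suppose that $s_iv\prec v$ are peaks, with $\Des(v)=\{i,j\}$. By
\eqref{E:inherit}, $\Des(s_iv)=\{j,l\}$ for some $l\ne i$, and
$s_js_iv$ has the descents $i$ and $l$. This gives a lower pair of
adjacent peaks, which is impossible by induction on length.

Let $t\in C$, and let $v\prec s_tv$ be non-primitive. By
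\eqref{E:inherit}, a second descent $j$ of $s_tv$ lies in $J=\Des(v)$,
and $t\in\Des(s_jv)$. If $v$ were a peak, then $s_tv$ would be one too.
In general, repeated use of \eqref{E:inherit} shows that $t$ is a
descent of the bottom element of $W_Jv$. So there are at most two such
$t$.
\end{proof}

When $C=I$, call $v$ \emph{tight} if $o(v)=2$. A tight element has a
single descent $j$, and by the proof above $w=s_jv$ is a peak. Let
$i\in\Des(w)$. Since $s_iw$ is not a peak, $j$ is not one of its
descents. So $s_iw\prec w\prec v\prec s_iv$ is a full side of a
hexagon. Hence the two non-primitive edges leaving $v$ have the labels
\begin{equation}\label{E:tight}
f_j(s_iw),\qquad i\in\Des(w).
\end{equation}

\subsection{Proof of Theorem \ref{T:dense}}
(1) Let $C=I$, $B=N^2$ and $r=2B$. We keep all labels in $[1,B]$. At
each $v$, equation \eqref{E:flow} prescribes the sum $\Sigma$ of the
new labels, and we divide $\Sigma$ among them as evenly as possible.

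At $\idd$ we divide $2B$ among $N$ edges. At a peak there are
$N-2\ge4$ new edges and $2B\le\Sigma\le4B$, so the new labels lie in
$[2N,B]$. At a tight element the incoming edge comes from a peak, so
$2N\le\Sigma\le3B$, and there are $N-3\ge3$ new edges. At any other
element $B\le\Sigma\le3B$, and there are at least $N-2$ new edges. In
every case the new labels lie in $[1,B]$.

\smallskip
(2) Let $C=I$ and $r=1$. We keep all labels in $(0,1]$, and all labels
leaving a tight element in $(0,1)$. Except at peaks, we divide the
prescribed sum equally. If $v$ is neither a peak nor tight, the new
labels then lie in $(0,2/3)$.

Let $w$ be a peak, with lower neighbors $z_1,z_2$. Let $x_a$ be the
label of $z_a\prec w$, and $h_a$ the label of the edge entering $z_a$.
For each of the three colors $j\notin\Des(w)$, put
$\sigma_a^j=f_j(z_a)$. Then $0<\sigma_a^j<1$ and
\begin{equation}\label{E:sigma}
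\sum_j\sigma_a^j=1+h_a-x_a.
\end{equation}
We choose rational labels $b_j=f_j(w)$, with sum $1+x_1+x_2$, such that
\begin{gather}
\max(0,\sigma_1^j+\sigma_2^j-1)<b_j\le1,\label{E:low}\\
b_j\le\tfrac12+x_a+\sigma_a^j\quad\text{if $s_jz_a$ is a peak.}
\label{E:cap}
\end{gather}
If $s_jw$ is tight, then by \eqref{E:tight} its two new labels have sum
$1+b_j-\sigma_1^j-\sigma_2^j$, which lies in $(0,2)$. So it only
remains to show that the $b_j$ exist.

Each $b_j$ ranges over a nonempty interval, because
$\sigma_1^j+\sigma_2^j-1<\sigma_a^j$. Each $z_a$ imposes \eqref{E:cap}
for at most one $j$, so the upper bounds have sum at least $1+x_1+x_2$.
For the lower bounds we need
\[
L_S:=\sum_{j\in S}(\sigma_1^j+\sigma_2^j-1)<1+x_1+x_2
\]
for every set $S$ of colors. If $|S|\ne2$ then $L_S<1$, using
\eqref{E:sigma} when $|S|=3$. Let $|S|=2$. If neither $z_a$ is tight,
then all $\sigma_a^j<2/3$, and again $L_S<1$.

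Suppose that $z_1$ is tight. Its lower neighbor $u_1$ is a peak on the
polygon with top $w$, so $u_1$ has a descent outside the colors of this
polygon. By \eqref{E:inherit}, so does the element $u$ below $u_1$ on
the polygon. As $u$ is not a peak, it is the bottom. Thus the polygon
is a hexagon with sides $u\prec u_a\prec z_a\prec w$, and their labels
are $(x_2,h_1,x_1)$ and $(x_1,h_2,x_2)$.

If $u_2$ is a peak, then \eqref{E:cap} at $u_1$ and $u_2$ gives
$h_a\le\frac12+x_1+x_2$. Hence, by \eqref{E:sigma},
\[
L_S<h_1+h_2-x_1-x_2\le1+x_1+x_2.
\]
If $u_2$ is not a peak, then neither $u_2$ nor $z_2$ is tight. So
$h_2\le(1+x_1)/3$ and $\sigma_2^j<(4+x_1)/9$. Hence
\[
L_S<(2-x_1)+\tfrac29(4+x_1)-2<1.
\]

\smallskip
(3) Let $C$ consist of seven of the given nodes. Choose an integer
$M\ge100N$ such that $[M,1.01M]$ contains seven primes, and use these
as the $k_t$ for $t\in C$. Put $k_i=1$ for $i\notin C$. Let $B=100M$
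and $r=2.5MB$. We keep all labels in $[1,B]$, and give the label $1$ to
every primitive edge with color outside $C$.

Fix $v$, and let $d=d(v)$. Let $T\subset C$ be the set of colors in $C$
of the primitive edges leaving $v$. By Lemma \ref{L:peak},
$|T|\ge d+3$. The colors outside $C$ contribute at most $0.01MB$ in
absolute value to \eqref{E:flow}. So the prescribed value $\Sigma$ of
$\sum_{t\in T}k_tf_t(v)$ satisfies
\[
0.47MB\le\Sigma\le(2.51+1.01d)MB.
\]
Put $\kappa=\sum_{t\in T}k_t$. Then $(d+3)M\le\kappa\le7.07M$, and
hence $5M<\Sigma/\kappa<91M$. Start with every new label equal to
$\lfloor\Sigma/\kappa\rfloor$. The remainder is less than $\kappa$. For
distinct $t,t'\in T$ it can be written as $k_tx+k_{t'}y$ with integers
$0\le x<k_{t'}$ and $|y|<2M$. Add $x$ and $y$ to the labels of colors
$t$ and $t'$. All the labels stay in $[1,B]$. \qed

\subsection{Four nodes do not suffice}

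\begin{prop}
If $N=4$ and $a_{ij}a_{ji}=3$ for all $i\ne j$, then no positive
labeling is dual to any $k$.
\end{prop}
\begin{proof}
Suppose that there is one. After rescaling, $k=(1,1,1,1)$. Let $v_q$ be
the alternating product of $q\ge1$ longest elements of $W_{\{1,2\}}$
and $W_{\{3,4\}}$. The only braid moves in its word reverse a single
block. So by Tits' word theorem the word is reduced, and the descents
of $v_q$ are the two letters of the leftmost block. By the polygon rule
and \eqref{E:flow}, the sum of the two labels leaving $v_q$ grows by
$r$ with each step in $q$.

By symmetry suppose that $\Des(v_q)=\{3,4\}$ and that
$a=f_1(v_q)\le b=f_2(v_q)$. Put $u=s_1v_q$, and consider the polygons
$W_{\{1,2\}}v_q$, $W_{\{2,3\}}u$ and $W_{\{2,4\}}u$. Their elements
other than the top and bottom admit no new braid move, and so have a
single descent. Hence the labels along their sides grow by at most $r$
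at each step. The polygon rule now gives $f_2(u)\ge b-4r$, and
$f_t(u)\ge f_2(u)-5r$ for $t=3,4$. By \eqref{E:flow} at $u$ we have
$a+r\ge3b-22r$. So $a+b\le23r$ for all $q$, a contradiction.
\end{proof}

\section{$K$-theory}\label{S:K}
Theorem \ref{T:LS} is also the lowest order term of a filtered
identity. Let $A$ be symmetrizable. We recall from \cite{LeS} the
$K$-theoretic nilHecke ring. It has the $\Z$-basis $e^\mu T_w$, where
$\mu$ is an integral weight and $w\in W$. The $T_i$ satisfy the braid
relations, together with
\[
T_i^2=-T_i,\qquad
T_ie^\mu=e^{s_i\mu}T_i+\frac{e^\mu-e^{s_i\mu}}{e^{\al_i}-1}.
\]
Let $\pi$ be the linear map $e^\mu T_w\mapsto T_w$, and write
$\pi(T_we^\La)=\sum_va_\La(v,w)T_v$. By \cite[Section 2]{LeS},
$a_\La(v,w)$ is the coefficient of $[\mathcal O^w]$ in
$[L^\La][\mathcal O^v]$ in the $K$-theory of the flag manifold. On
formal sums of elements of $W$ define
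\[
L_\La(v)=\sum_wa_\La(v,w)\,w,\qquad
\widetilde D(w)=\sum_{i\in\Des(w)}k_i(s_iw-w).
\]

\begin{thm}\label{T:K}
For every central element $K=\sum_ik_i\al_i^\vee$ and every integral
weight $\La$,
\[
\widetilde DL_\La-L_\La\widetilde D=\inner{K}{\La}\,L_\La.
\]
\end{thm}
\begin{proof}
Put $\tau=\sum_ik_iT_i$. The commutation relation gives
\[
\pi(\tau e^\mu T_v)=(\tau+\inner{K}{\mu})T_v.
\]
Every $\mu$ that occurs in $T_we^\La$ is congruent to $\La$ modulo the
root lattice, so $\inner{K}{\mu}=\inner{K}{\La}$. Hence
$\pi(\tau T_we^\La)=(\tau+\inner{K}{\La})\,\pi(T_we^\La)$. Now
transpose this identity, noting that $\widetilde D$ is the transpose of
left multiplication by $\tau$.
\end{proof}

\begin{remark}
The length-preserving part of Theorem \ref{T:K} is Theorem \ref{T:LS}.
For dominant $\La$, the numbers $(-1)^{\ell(w)-\ell(v)}a_{-\La}(v,w)$
count Lakshmibai-Seshadri paths \cite{LeS}. Let $U$ be the up operator
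with these labels for $v<w$, and let
$D(w)=\sum_{i\in\Des(w)}k_i(s_iw+w)$. Conjugating Theorem \ref{T:K} for
$-\La$ by $w\mapsto(-1)^{\ell(w)}w$ gives
\[
DU-UD=\inner{K}{\La}\,(U+\Id).
\]
When $\inner{K}{\La}=1$, this is the transpose of the relation which
defines dual filtered graphs \cite{PP}. Jiang's thesis \cite{J}
conjectures, and partly proves, a duality for graphs built from the
$K$-Chevalley coefficients and the canonical central element. We have
not compared its normalizations with ours.
\end{remark}

\end{document}
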